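\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\tm}{T_{max}}
\newcommand{\uU}{\underline{U}}
\newcommand{\uW}{\underline{W}}
\newcommand{\uu}{\underline{u}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{A short proof of supercritical blow-up in a Keller--Segel system\\
with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a quasilinear chemotaxis system with indirect signal production in a ball of $\R^n$,
$n\ge 3$. The diffusivity and the sensitivity satisfy $D(\xi)\lesssim\xi^{m-1}$ and
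$S(\xi)\gtrsim\xi^\sigma$ for large $\xi$. Tao and Winkler proved that if
\[
  \sigma>m-1+\frac4n \qquad\mbox{and}\qquad \sigma>\frac2n,
\]
then sufficiently concentrated radial data of any prescribed mass blow up before any prescribed
time. We give a short proof of the full theorem. The mean values of the densities over balls are
compared with two powers of the single smooth function $\sqrt{|x|^2+(T-t)^{2k}}$, and all that has
to be checked is that two explicit expressions are bounded from above.
\end{abstract}

\section{Introduction}

Whether chemotactic attraction can overcome diffusion and create a singularity depends on how the
attractant is produced. If the cells secrete it themselves, then for diffusivities
$D(\xi)\simeq\xi^{m-1}$ and sensitivities $S(\xi)\simeq\xi^\sigma$ the critical relation is
$\sigma=m-1+\frac2n$ (\cite{WD}). An intermediate diffusing component has a regularizing effect
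(\cite{FS}). Such a component appears, for instance, in models of populations that switch between
a chemotactic and a secreting phenotype (\cite{MLP}, \cite{PW}).

This note is concerned with the problem
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=\na\cdot(D(u)\na u)-\na\cdot(S(u)\na v)-\kappa_1u+\kappa_2w, & x\in\Om,\ t>0,\\[1mm]
  0=\Delta v-\mu(t)+w,\qquad \mu(t)=\frac1{|\Om|}\io w, & x\in\Om,\ t>0,\\[1mm]
  w_t=\Delta w-\lambda_1w+\lambda_2u, & x\in\Om,\ t>0,\\[1mm]
  \partial_\nu u=\partial_\nu v=\partial_\nu w=0, & x\in\partial\Om,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad w(x,0)=w_0(x), & x\in\Om,
  \end{array}\right.
\end{equation}
in $\Om=B_R:=B_R(0)\subset\R^n$, where
\begin{equation}\label{basic}
  \kappa_1,\kappa_2\ge0,\qquad \lambda_1,\lambda_2>0,\qquad
  D,S\in C^3([0,\infty)),\qquad D>0,\qquad S\ge0=S(0).
\end{equation}
For $n\ge3$, Tao and Winkler (\cite{TW}) identified $\sigma=m-1+\frac4n$ and $\sigma=\frac2n$ as
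the lines that delimit finite-time blow-up in (\ref{0}). Their blow-up proof compares cumulated
densities with piecewise defined subsolutions. It needs a comparison principle for functions whose
second derivatives exist only almost everywhere, six lemmas that check two differential
inequalities in three regions, and a final matching of parameters. Later work on related systems
builds on the same piecewise profile (\cite{Zhao}, \cite{ZL}, \cite{ZhouLiu}).

\medskip\noindent
{\bf Main result.}\quad We give a short proof of the following statement, which is
\cite[Theorem 1.1]{TW}.

\begin{theo}\label{main}
Let $n\ge3$, $R>0$ and $\Om=B_R$, and assume (\ref{basic}). Suppose that
\begin{equation}\label{DS}
  D(\xi)\le K_D\xi^{m-1}\quad\mbox{and}\quad S(\xi)\ge k_S\xi^\sigma
  \qquad\mbox{for all }\xi>\xi_0,
\end{equation}
where $\xi_0,K_D,k_S$ are positive and $m,\sigma\in\R$ satisfy
\begin{equation}\label{sig}
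  \sigma>m-1+\frac4n\qquad\mbox{and}\qquad\sigma>\frac2n.
\end{equation}
Given $T^\star>0$ and $M^\star>M_\star>0$, there are $M^{(u)},M^{(w)}\in C^0([0,R])$ with
\begin{equation}\label{M}
  \limsup_{r\searrow0}r^{-n}M(r)<\infty\quad\mbox{and}\quad M(R)\le M_\star
  \qquad\mbox{for }M\in\{M^{(u)},M^{(w)}\}
\end{equation}
and with the following property. Let $u_0,w_0\in W^{1,\infty}(\Om)$ be nonnegative and radially
symmetric, with
\begin{equation}\label{mass}
  M_\star\le\io u_0\le M^\star,\qquad M_\star\le\io w_0\le M^\star
\end{equation}
and
\begin{equation}\label{conc}
  \int_{B_r}u_0\ge M^{(u)}(r),\qquad \int_{B_r}w_0\ge M^{(w)}(r)
  \qquad\mbox{for all }r\in(0,R).
\end{equation}
Then for some $\tm\in(0,T^\star)$, problem (\ref{0}) has a unique classical solution such that
\begin{equation}\label{class}
  \left\{\begin{array}{l}
  u,w\in C^0(\bom\times[0,\tm))\cap C^{2,1}(\bom\times(0,\tm)),\qquad u,w\ge0,\\[1mm]
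  v\in C^{2,0}(\bom\times(0,\tm)),\qquad \io v(\cdot,t)=0\ \mbox{ for all }t\in(0,\tm),
  \end{array}\right.
\end{equation}
and this solution satisfies
\begin{equation}\label{bu}
  \limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty.
\end{equation}
\end{theo}

The global existence results of \cite{TW}, which show that (\ref{sig}) is essentially optimal,
are separate statements and are not revisited here.

We shall show that, as long as the solution exists and $t<T$, the mean values of $u$ and $w$ over
$B_r$ stay above
\[
  ae^{-t/T}z^{-p}\quad\mbox{and}\quad ae^{-t/T}z^{-q},
  \qquad\mbox{where } z=\sqrt{r^2+(T-t)^{2k}}.
\]
Three features make this short. First, these functions are smooth, and every term in the required
inequalities is estimated in terms of the one variable $z$. Second, the damping rate is $\frac1T$,
so the remaining terms need no particular sign. It is enough that they are bounded above uniformly
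in $T$, and this can be read off from the leading power of $z$. Third, the origin is an interior
point for the equations satisfied by the mean values. The ordering can therefore be strict
everywhere, and evaluation at a first contact point replaces the comparison principle.

Several ideas are borrowed. Comparison of radial masses goes back to J\"ager and Luckhaus
(\cite{JL}). The use of the cooperative structure of (\ref{0}), of two different powers around a
shrinking core, and of exponential damping is due to Tao and Winkler. Our $p$ and $q$ correspond to
$n(1-\alpha)$ and $n(1-\beta)$ in \cite{TW}. Mean values over balls are a standard tool for direct
signal production (\cite{BCKSV}, \cite{SW}), and \cite{BCKSV} contains an explicit solution whose
mean values are a multiple of $(r^2+c(T-t))^{-1}$. Smooth exploding subsolutions are classical for
scalar parabolic equations (\cite{SWe}). Soga (\cite{Soga}) combines comparison of mass functions
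with an exploding subsolution for a counterpart of (\ref{0}) in $\R^n$, $n\ge5$, with $D\equiv1$
and $S(\xi)=\xi$. A common first contact time for both components is also used in \cite{ZL}. The
contribution of this note is the choice of comparison functions above and the resulting uniform
verification in Lemma \ref{sub}.

The whole blow-up argument is in Section \ref{s3}. Section \ref{s2} contains the routine local
theory, which is only indicated in \cite{TW}. We include a proof so that nothing but classical
linear theory has to be quoted.

\section{Local existence and extensibility}\label{s2}

We use three standard facts on the linear problem
\[
  y_t=\na\cdot(A\na y+F)+f\ \mbox{ in }\Om\times(0,T),\qquad
  (A\na y+F)\cdot\nu=0\ \mbox{ on }\partial\Om\times(0,T),\qquad y(\cdot,0)=y_0,
\]
with measurable data such that $\frac1K\le A\le K$, $|F|+|f|\le K$ and
$\|y_0\|_{W^{1,\infty}(\Om)}\le K$.
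\begin{itemize}
\item[(L1)] There is a unique weak solution $y\in L^2((0,T);W^{1,2}(\Om))$. It satisfies
  $\|y\|_{C^{\theta,\theta/2}(\bom\times[0,T])}\le C$, where $\theta\in(0,1)$ and $C$ depend only on
  $\Om$, $T$ and $K$ (\cite[Chapter VI]{Lie}).
\item[(L2)] If $A$ and $F$ are H\"older continuous, then $\na y$ is locally H\"older continuous in
  $\bom\times(0,T]$ (\cite{Lie87}).
\item[(L3)] If in addition $F\cdot\nu=0$ on $\partial\Om$, and $\na A$, $\na\cdot F$ and $f$ are
  locally H\"older continuous in $\bom\times(0,T]$, then $y\in C^{2,1}(\bom\times(0,T])$ and $y$ is a
  classical solution (\cite[Theorem IV.5.3]{LSU}, after a cut-off near $t=0$).
\end{itemize}
Moreover, the linear map $w\mapsto v$ defined by the Neumann problem for the second equation in
(\ref{0}), with $\io v=0$, is bounded from $L^2$ to $W^{1,2}$, from $C^0$ to $C^1$, and from
$C^\theta$ to $C^{2+\theta}$ for $\theta\in(0,1)$ (\cite{ADN}).

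\begin{lem}\label{loc}
Assume (\ref{basic}), and let $u_0,w_0\in W^{1,\infty}(\Om)$ be nonnegative. Then there are
$\tm\in(0,\infty]$ and a unique classical solution of (\ref{0}) fulfilling (\ref{class}), such that
(\ref{bu}) holds if $\tm<\infty$. If $u_0$ and $w_0$ are radial, then so is the solution.
\end{lem}

\begin{proof}
{\it Uniqueness.} Take two solutions on a compact interval $[0,T]$. Write $\hat u=u_1-u_2$ and
$\hat w=w_1-w_2$, and let $h$ solve $h-\Delta h=\hat u$ with $\partial_\nu h=0$. Put
$\Phi(\xi)=\int_0^\xi D$. Testing the difference of the first equations by $h$ gives
\begin{align*}
  \frac12\frac d{dt}\|h\|_{W^{1,2}}^2
  &=\io\big(\Phi(u_1)-\Phi(u_2)\big)(h-\hat u)
   +\io\big(S(u_1)\na v_1-S(u_2)\na v_2\big)\cdot\na h+\io(\kappa_2\hat w-\kappa_1\hat u)h\\
  &\le-c\|\hat u\|_{L^2}^2+C\big(\|\hat u\|_{L^2}+\|\hat w\|_{L^2}\big)\|h\|_{W^{1,2}}
\end{align*}
with some $c,C>0$, since $u_i$ and $\na v_i$ are bounded and $D>0$. Also
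$\frac12\frac d{dt}\|\hat w\|_{L^2}^2\le\lambda_2\|\hat u\|_{L^2}\|\hat w\|_{L^2}$. By Young's
inequality, $E:=\|h\|_{W^{1,2}}^2+\|\hat w\|_{L^2}^2$ satisfies $E'\le C'E$. As $E$ is continuous and
$E(0)=0$, the solutions coincide. Radial symmetry then follows from rotation invariance.

{\it Existence.} Fix $L>\|u_0\|_{L^\infty}$ and let $\chi(\xi):=\min\{\max\{\xi,0\},L\}$. For
$\tilde u\in X:=C^0(\bom\times[0,L])$, solve in turn
\begin{gather*}
  w_t=\Delta w-\lambda_1w+\lambda_2\chi(\tilde u),\qquad -\Delta v=w-\mu(t),\\
  u_t=\na\cdot\big(D(\chi(\tilde u))\na u-S(\chi(\tilde u))\na v\big)
  -\kappa_1\chi(\tilde u)+\kappa_2w
\end{gather*}
weakly, with no-flux conditions and initial data $w_0$ and $u_0$. Then $w\ge0$. By (L1), applied to
$e^{\lambda_1t}w$ and then to $u$, both $w$ and $u$ are bounded in a H\"older space independently of
$\tilde u$. Hence $\tilde u\mapsto u$ has relatively compact range in $X$. This map is continuous:
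if $\tilde u_j\to\tilde u$ in $X$, then $w_j$, $\na v_j$ and all coefficients converge uniformly, so
that $u_j\to u$ in $L^2$ by the energy estimate, and in $X$ by compactness. Schauder's theorem gives
a fixed point $u$. Since $S(0)=0$ and $w\ge0$, testing by the negative part of $u$ shows that
$u\ge0$.

Let $T_L\in(0,L]$ be maximal such that $u<L$ in $\bom\times[0,T_L)$. On this set $\chi(u)=u$. As
$w$ is H\"older continuous, $v$ belongs to $C^{2,0}$ and $\na v$ is H\"older continuous. Thus (L2)
applies to $u$, and then (L3) applies to $u$ and $w$. We obtain a classical solution on $[0,T_L)$.
By uniqueness, these solutions combine into one on $[0,\tm)$, where $\tm:=\sup_LT_L$. If
$\tm<\infty$, then for all large $L$ we have $T_L<L$ and hence
$\|u(\cdot,t)\|_{L^\infty}\to L$ as $t\nearrow T_L$. So $u$ is unbounded, which gives (\ref{bu}).
\end{proof}

\section{Blow-up. Proof of Theorem \ref{main}}\label{s3}

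From now on we assume (\ref{basic})--(\ref{sig}) and fix $T^\star$, $M_\star$ and $M^\star$.

\subsection{The system satisfied by mean values over balls}

For radial data, we write the solution from Lemma \ref{loc} as an even function of $r\in[-R,R]$
and let
\[
  U(r,t):=n\int_0^1\rho^{n-1}u(\rho r,t)\,d\rho,\qquad
  W(r,t):=n\int_0^1\rho^{n-1}w(\rho r,t)\,d\rho.
\]
For $r>0$ these are the mean values of $u$ and $w$ over $B_r$. They are even in $r$, continuous on
$[-R,R]\times[0,\tm)$, and of class $C^{2,1}$ for $t>0$. For even $f\in C^2([-R,R])$ we set
\[
  \cL f:=f_{rr}+\frac{n+1}rf_r\quad(r\ne0),\qquad \cL f(0):=(n+2)f_{rr}(0).
\]
Then $\cL f$ is continuous, and $\cL f\ge0$ at each minimum point of $f$ in $(-R,R)$, including
$r=0$.

\begin{lem}\label{av}
In $[-R,R]\times(0,\tm)$ we have $u=U+\frac rnU_r$ and
\begin{equation}\label{UW}
  \left\{\begin{array}{l}
  U_t=D(u)\cL U+S(u)\big(W-\mu(t)\big)-\kappa_1U+\kappa_2W,\\[1mm]
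  W_t=\cL W-\lambda_1W+\lambda_2U.
  \end{array}\right.
\end{equation}
If (\ref{mass}) holds, then for $0\le t<\min\{1,\tm\}$,
\begin{equation}\label{bd}
  U(R,t)\ge\frac{M_\star}{|\Om|}e^{-\kappa_1t},\qquad
  W(R,t)\ge\frac{M_\star}{|\Om|}e^{-\lambda_1t},\qquad
  \mu(t)\le\mu^\star:=\frac{2M^\star}{|\Om|}e^{\kappa_2+\lambda_2}.
\end{equation}
\end{lem}

\begin{proof}
Let $r>0$. From $(r^nU)_r=nr^{n-1}u$ we get $u=U+\frac rnU_r$ and hence $\frac nru_r=\cL U$.
Likewise $\frac nrw_r=\cL W$. Averaging the equations in (\ref{0}) over $B_r$ gives
\[
  U_t=\frac nr\big(D(u)u_r-S(u)v_r\big)-\kappa_1U+\kappa_2W,\qquad
  -\frac nrv_r=W-\mu,\qquad
  W_t=\frac nrw_r-\lambda_1W+\lambda_2U.
\]
This is (\ref{UW}), which extends to $r\le0$ by symmetry and continuity. At $r=R$ the flux terms
vanish, so that
\[
  U_t\ge-\kappa_1U,\qquad W_t\ge-\lambda_1W,\qquad (U+W)_t\le(\kappa_2+\lambda_2)(U+W)
\]
there. Since $\mu(t)=W(R,t)$, integration yields (\ref{bd}).
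\end{proof}

\subsection{A smooth exploding subsolution}

We choose $p\in(2,n)$ and $q\in(0,p-2)$, and then $k\ge1$, such that
\begin{equation}\label{pq}
  \gamma:=p(\sigma-1)+q>\max\Big\{p(m-1)+2\,,\,\frac1k\Big\}.
\end{equation}
This is possible for $(p,q)$ near $(n,n-2)$ and large $k$, because (\ref{sig}) says precisely that
$n\sigma-2>\max\{n(m-1)+2,0\}$. Let
\begin{equation}\label{a}
  a:=\frac{M_\star}{2|\Om|}\min\{R^p,R^q\}.
\end{equation}
For $T\in(0,1)$ and $(r,t)\in[-R,R]\times[0,T)$, we define
\[
  z:=\sqrt{r^2+(T-t)^{2k}}\in(0,R+1]
\]
and
\begin{equation}\label{def}
  \uU:=ae^{-t/T}z^{-p},\qquad \uW:=ae^{-t/T}z^{-q},\qquad \uu:=\uU+\frac rn\uU_r.
\end{equation}
For $f=ae^{-t/T}z^{-\ell}$ with $\ell\in\{p,q\}$, differentiation gives
\[
  \frac{rf_r}f=-\ell\frac{r^2}{z^2},\qquad
  \frac{\cL f}f=-\frac{\ell(n+2)}{z^2}+\ell(\ell+2)\frac{r^2}{z^4},\qquad
  \frac{f_t}f=\ell k\frac{(T-t)^{2k-1}}{z^2}-\frac1T.
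\]
Since $|r|\le z$ and $T-t\le z^{1/k}$, it follows that
\begin{equation}\label{der}
  \Big(1-\frac\ell n\Big)f\le f+\frac rnf_r\le f,\qquad
  \frac{\cL f}f\ge-\ell(n+2)z^{-2},\qquad
  \frac{f_t}f\le\ell kz^{-1/k}-\frac1T.
\end{equation}

\begin{lem}\label{sub}
For all sufficiently small $T\in(0,1)$, the strict inequalities
\begin{equation}\label{strict}
  \left\{\begin{array}{l}
  \uU_t<D(\uu)\cL\uU+S(\uu)(\uW-\mu^\star)-\kappa_1\uU,\\[1mm]
  \uW_t<\cL\uW-\lambda_1\uW+\lambda_2\uU
  \end{array}\right.
\end{equation}
hold throughout $[-R,R]\times[0,T)$.
\end{lem}

\begin{proof}
Divide the two inequalities by $\uU$ and $\uW$, respectively. By (\ref{der}), they hold if
\begin{align*}
  I&:=pkz^{-1/k}+p(n+2)D(\uu)z^{-2}+\kappa_1-S(\uu)\frac{\uW-\mu^\star}{\uU}\qquad\mbox{and}\\
  J&:=qkz^{-1/k}+q(n+2)z^{-2}+\lambda_1-\lambda_2z^{-(p-q)}
\end{align*}
are less than $\frac1T$. It therefore suffices to bound $I$ and $J$ from above independently of
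$r$, $t$ and $T$.

The expression $J$ is a continuous function of $z\in(0,R+1]$ alone. It tends to $-\infty$ as
$z\searrow0$, because $p-q>2>\frac1k$. Hence it is bounded above.

As for $I$, (\ref{der}) and $e^{-1}\le e^{-t/T}\le1$ show that, with $c_1:=(1-\frac pn)\frac ae$,
\[
  c_1z^{-p}\le\uu\le\uU\le az^{-p}\qquad\mbox{and}\qquad\uW\ge\frac aez^{-q}.
\]
So there is $z_0>0$, independent of $T$, such that $\uu>\xi_0$ and $\uW\ge2\mu^\star$ whenever
$z\le z_0$. At such points $(\uW-\mu^\star)/\uU\ge\frac12z^{p-q}$. With
$c_2:=K_D\max\{c_1^{m-1},a^{m-1}\}$, we thus infer from (\ref{DS}) and $\sigma>0$ that
\[
  I\le pkz^{-1/k}+p(n+2)c_2z^{-(p(m-1)+2)}+\kappa_1-\frac{k_Sc_1^\sigma}2z^{-\gamma}.
\]
By (\ref{pq}) the right-hand side tends to $-\infty$ as $z\searrow0$, so it is bounded above on
$(0,z_0]$. If $z\ge z_0$, then $0<\uu\le az_0^{-p}$, $0<\uW\le az_0^{-q}$ and
$\uU\ge c_1(R+1)^{-p}$. Every term in $I$ is then bounded independently of $T$, by continuity of
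$D$ and $S$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T\in(0,\min\{1,T^\star\})$ so small that (\ref{strict}) holds and
$\frac1T\ge\max\{\kappa_1,\lambda_1\}$. For $r\in[0,R]$ let
\begin{equation}\label{Mdef}
  M^{(u)}(r):=\frac{2a|B_1|r^n}{(r^2+T^{2k})^{p/2}},\qquad
  M^{(w)}(r):=\frac{2a|B_1|r^n}{(r^2+T^{2k})^{q/2}}.
\end{equation}
These functions are continuous, and they satisfy (\ref{M}) by (\ref{a}). Let $u_0$ and $w_0$ be as
in the theorem. By Lemma \ref{loc}, it suffices to show that $\tm\le T$. Suppose that $\tm>T$.

By (\ref{conc}) and continuity, $U\ge2\uU$ and $W\ge2\uW$ on $[-R,R]\times\{0\}$. By (\ref{bd}),
(\ref{a}) and the choice of $T$, the same inequalities hold on $\{\pm R\}\times[0,T)$. On the other
hand, $U$ is bounded on $[-R,R]\times[0,T]$, whereas
\[
  \uU(0,t)\ge\frac ae(T-t)^{-kp}\to\infty\qquad\mbox{as }t\nearrow T.
\]
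Hence there is a first time $t_0\in(0,T)$ at which one of the differences $U-\uU$ and $W-\uW$ has a
zero $r_0$, and $r_0\in(-R,R)$. Both differences are nonnegative on $[-R,R]\times[0,t_0]$. The one
that vanishes at $(r_0,t_0)$, say $d$, therefore satisfies
\[
  d_r=0,\qquad \cL d\ge0,\qquad d_t\le0\qquad\mbox{at }(r_0,t_0).
\]
If $d=U-\uU$, then $u=U+\frac rnU_r=\uu$ at this point, and (\ref{UW}), (\ref{bd}) and
(\ref{strict}) give
\[
  U_t\ge D(\uu)\cL\uU+S(\uu)(\uW-\mu^\star)-\kappa_1\uU>\uU_t.
\]
If $d=W-\uW$, then similarly
\[
  W_t\ge\cL\uW-\lambda_1\uW+\lambda_2\uU>\uW_t.
\]
Both cases contradict $d_t\le0$. Thus $\tm\le T<T^\star$, and (\ref{bu}) follows from Lemma
\ref{loc}.
\end{proof}

\noindent
{\bf Remark.}\quad The conditions (\ref{mass}) and (\ref{conc}) can indeed be met. The functions in
(\ref{Mdef}) are the masses in $B_r$ of the smooth densities $2(f+\frac rnf_r)$ with
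$f=\uU(\cdot,0)$ and $f=\uW(\cdot,0)$, and these densities are positive by (\ref{der}). Adding
nonnegative constants to them produces admissible data with any total masses in
$[M_\star,M^\star]$.

\end{document}
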